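\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Vanishing real bisectional curvature]{A short proof that vanishing real bisectional curvature implies Chern flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{53C55 (primary), 53C05 (secondary)}
\keywords{Chern connection; real bisectional curvature; balanced metric; Bianchi identity}

\begin{abstract}
A compact Hermitian manifold with zero real bisectional curvature is Chern flat. This is due to Zhou and Zheng for threefolds and to Tang in general, and both proofs rest on a Bochner formula for the torsion. We give a shorter proof, the same in all dimensions, which consists of contracting the second Bianchi identity twice and taking one divergence. It needs no Bochner formula, maximum principle, special frame or Jacobi identity for the torsion. It also shows that compactness is unnecessary when the metric is balanced.
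\end{abstract}

\maketitle

\section{Introduction and statement of result}

How much of the curvature of a Hermitian metric is controlled by its holomorphic sectional curvature $H$? For a K\"ahler metric the answer is all of it. In general $H$ sees only one component of the Chern curvature tensor $R$, and it is an old problem to decide when a compact Hermitian manifold with constant $H$ has to be K\"ahler or Chern flat (that is, $R=0$). By Boothby \cite{Boothby}, the compact Chern flat manifolds are quotients of complex Lie groups. The problem was solved for surfaces by Balas and Gauduchon \cite{BG} and by Apostolov, Davidov and Mu\v{s}karov \cite{ADM}, and for balanced threefolds with $H\leq 0$ by Chen and Li \cite{CL}. For subsequent progress we refer to Chen and Zheng \cite{CZ} and to Qin and Tian \cite{QT}.

This note concerns a stronger curvature notion, due to Yang and Zheng \cite{YZ}. Given a unitary frame $e=\{e_1,\ldots,e_n\}$ at a point of a Hermitian manifold $(M^n,g)$, and a non-zero vector $a=(a_1,\ldots,a_n)$ with non-negative entries, the {\em real bisectional curvature} is
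$$ B(e,a)=\frac{1}{|a|^2}\sum_{i,j}R_{i\bar i j\bar j}\,a_ia_j. $$
We write $B=0$ if it vanishes for all $e$ and $a$ at all points. As recalled in Lemma \ref{lem:skew} below, this amounts to the skew-symmetry
\begin{equation}\label{eq:skew}
R_{i\bar j k\bar\ell}=-R_{k\bar\ell i\bar j}.
\end{equation}
Yang and Zheng showed in \cite[Theorem 1.4]{YZ} that a compact Hermitian manifold with $B=0$ is balanced and has vanishing Chern Ricci tensors. They also made the following conjecture, which we quote in the form given in \cite{ZZ}.

\begin{conjecture}[\cite{YZ}]
If the real bisectional curvature of a compact Hermitian manifold of dimension $n\geq 3$ is constant, then the constant is zero and the metric is Chern flat.
\end{conjecture}

Zhou and Zheng \cite[Theorem 1]{ZZ} settled the case $B=0$, $n=3$. They express $R$ through derivatives of the torsion $T$, commute second derivatives of $T$ to compute the Laplacian of $|T|^2$, remove the term of unknown sign by constructing a special frame on balanced threefolds, and apply the maximum principle. Tang \cite{Tang} recently proved the whole conjecture. For $B=0$ he keeps their Bochner formula, and removes the same term by showing that $T$ satisfies the Jacobi identity. That step is algebraic for $n=3$, while for $n\geq4$ it comes from integrating an identity of Lin and Ren \cite{LR}.

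Our purpose is to give a simpler proof of the theorem of Zhou and Zheng. The dimension plays no role in it, so we state the result in the generality obtained by Tang.

\begin{theorem}\label{thm:main}
Every compact Hermitian manifold $(M^n,g)$ with $B=0$ is Chern flat. In particular, this holds for threefolds.
\end{theorem}

As in \cite{ZZ}, we start from the Bianchi identities, but we bypass the Bochner formula and all the steps just described. Once the Ricci tensors vanish, a double trace of the second Bianchi identity says that a certain $1$-form, bilinear in $R$ and $\overline T$, is zero. On the other hand, by \eqref{eq:skew} the real part of its divergence is $-|R|^2$. This argument is local, and so it proves a little more:

\begin{proposition}\label{prop:local}
Every balanced Hermitian manifold $(M^n,g)$ with $B=0$, compact or not, is Chern flat.
\end{proposition}

For $n=3$ this statement is close to the flatness results for $H=0$ in \cite{CL} and \cite[\S21]{QT}, and we claim no priority for it in that dimension.

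Section 2 fixes the notation and lists the formulas we use, all of which hold for every Hermitian metric. Section 3 contains the proofs. The facts we need from \cite{YZ} are reproved there, so no earlier result on real bisectional curvature is assumed.

\section{Preliminaries}

Let $\nabla$ be the Chern connection of $(M^n,g)$, with torsion $T$ and curvature $R_{xy}=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. Extend $g=\langle\,,\rangle$ complex bilinearly. Take any local unitary frame $\{e_i\}$ of type $(1,0)$, with dual coframe $\{\varphi_i\}$, and write
$$ T(e_i,e_k)=\sum_\ell T^\ell_{ik}e_\ell,\qquad R_{i\bar jk\bar\ell}=\langle R_{e_i\bar e_j}e_k,\bar e_\ell\rangle,\qquad \omega=\sqrt{-1}\sum_i\varphi_i\wedge\overline{\varphi}_i. $$
An index after a comma denotes a covariant derivative. Since $\nabla$ is real and metric, it commutes with conjugation and with contractions, and
\begin{equation}\label{eq:conj}
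\overline{R_{i\bar jk\bar\ell}}=R_{j\bar i\ell\bar k}.
\end{equation}
The Chern connection has $T(e_i,\bar e_j)=0$ and $R_{e_ie_k}=0$. Hence the two Bianchi identities for a connection with torsion \cite[Chapter III, Theorem 5.3]{KN} read
\begin{align}
T^\ell_{ik,\bar j}&=R_{k\bar ji\bar\ell}-R_{i\bar jk\bar\ell},\label{eq:B1}\\
R_{i\bar jk\bar\ell,m}-R_{m\bar jk\bar\ell,i}&=\sum_rT^r_{im}R_{r\bar jk\bar\ell}.\label{eq:B2}
\end{align}
The three Ricci tensors and Gauduchon's torsion $1$-form $\eta=\sum_i\eta_i\varphi_i$ are given by
$$ \rho^{(1)}_{i\bar j}=\sum_rR_{i\bar jr\bar r},\qquad \rho^{(2)}_{i\bar j}=\sum_rR_{r\bar ri\bar j},\qquad \rho^{(3)}_{i\bar j}=\sum_rR_{r\bar ji\bar r},\qquad \eta_i=\sum_rT^r_{ri}. $$
A trace of \eqref{eq:B1} relates them:
\begin{equation}\label{eq:eta}
\eta_{i,\bar j}=\rho^{(1)}_{i\bar j}-\rho^{(3)}_{i\bar j}.
\end{equation}
Finally, one has $\partial(\omega^{n-1})=-\eta\wedge\omega^{n-1}$ (see \cite{Gauduchon}), and $g$ is called {\em balanced} if $\eta=0$. It follows that
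$$ d(\eta\wedge\omega^{n-1})=(\bar\partial\eta+\eta\wedge\bar\eta)\wedge\omega^{n-1}=\frac{\sqrt{-1}}{n}\sum_i\big(\eta_{i,\bar i}-|\eta_i|^2\big)\,\omega^n. $$
So for compact $M$, Stokes' theorem gives the familiar formula
\begin{equation}\label{eq:stokes}
\int_M|\eta|^2\,\omega^n=\int_M\sum_i\eta_{i,\bar i}\;\omega^n.
\end{equation}

\section{Proof of Theorem 1}

We begin with two observations of Yang and Zheng \cite[\S3]{YZ}.

\begin{lemma}\label{lem:skew}
A Hermitian metric has $B=0$ if and only if it satisfies \eqref{eq:skew}.
\end{lemma}

\begin{proof}
Consider the quadratic form $q(\xi)=\sum R_{i\bar jk\bar\ell}\,\xi_{ij}\xi_{k\ell}$ on complex $n\times n$ matrices. If $B=0$, then diagonalizing $\xi$ by a unitary change of frame shows that $q(\xi)=0$ for positive definite Hermitian $\xi$. Such $\xi$ form an open subset of the Hermitian matrices, which are a real form of the space of all matrices. So $q\equiv0$, and this is \eqref{eq:skew}. The converse is clear.
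\end{proof}

\begin{lemma}\label{lem:ricci}
A balanced metric satisfying \eqref{eq:skew} has $\rho^{(1)}=\rho^{(2)}=\rho^{(3)}=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:eta} and \eqref{eq:skew} we have $\rho^{(3)}=\rho^{(1)}=-\rho^{(2)}$. The matrix $\rho^{(1)}$ is Hermitian, whereas $\rho^{(3)}$ is skew-Hermitian:
$$ \overline{\rho^{(3)}_{j\bar i}}=\sum_rR_{i\bar rr\bar j}=-\sum_rR_{r\bar ji\bar r}=-\rho^{(3)}_{i\bar j}. $$
Hence all three vanish.
\end{proof}

We come to the main step.

\begin{proof}[\bf Proof of Proposition \ref{prop:local}]
By the two lemmas, \eqref{eq:skew} holds and the Ricci tensors vanish identically. Put $m=j$ in \eqref{eq:B2} and sum over $j$. As $\rho^{(2)}=0$, we find
\begin{equation}\label{eq:div}
\sum_jR_{i\bar jk\bar\ell,j}=\sum_{j,r}T^r_{ij}R_{r\bar jk\bar\ell}.
\end{equation}
Now put $\ell=i$ and sum over $i$. The left side becomes $\sum_j\rho^{(3)}_{k\bar j,j}=0$, so $\sum_{i,j,r}T^r_{ij}R_{r\bar jk\bar i}=0$. We conjugate this equation, using $\overline{R_{r\bar jk\bar i}}=R_{j\bar ri\bar k}=-R_{i\bar kj\bar r}$, and rename $(j,k,r)$ as $(k,j,\ell)$. The result is
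\begin{equation}\label{eq:key}
\sum_{i,k,\ell}R_{i\bar jk\bar\ell}\,\overline{T^\ell_{ik}}=0\qquad\text{for every } j.
\end{equation}
This tensor identity holds at every point, so we may differentiate it covariantly along $e_j$ and sum over $j$:
$$ \sum_{i,j,k,\ell}\Big(R_{i\bar jk\bar\ell}\,\overline{T^\ell_{ik,\bar j}}+R_{i\bar jk\bar\ell,j}\,\overline{T^\ell_{ik}}\Big)=0. $$
In the first term, $\overline{T^\ell_{ik,\bar j}}=R_{j\bar k\ell\bar i}-\overline{R_{i\bar jk\bar\ell}}$ by \eqref{eq:B1} and \eqref{eq:conj}. In the second we substitute \eqref{eq:div}. With all indices summed, we obtain
\begin{equation}\label{eq:PQ}
\sum|R_{i\bar jk\bar\ell}|^2=P+Q,\qquad\text{where}\quad P=\sum R_{i\bar jk\bar\ell}\,R_{j\bar k\ell\bar i},\quad Q=\sum R_{r\bar jk\bar\ell}\,T^r_{ij}\,\overline{T^\ell_{ik}}.
\end{equation}
Renaming $(i,j,k,\ell)$ as $(j,k,\ell,i)$ in $P$ and using \eqref{eq:skew} gives
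$$ P=\sum R_{j\bar k\ell\bar i}\,R_{k\bar\ell i\bar j}=-P. $$
Conjugating $Q$, exchanging $j\leftrightarrow k$ and $r\leftrightarrow\ell$, and using \eqref{eq:skew} gives
$$ \overline Q=\sum R_{j\bar r\ell\bar k}\,\overline{T^r_{ij}}\,T^\ell_{ik}=\sum R_{k\bar\ell r\bar j}\,\overline{T^\ell_{ik}}\,T^r_{ij}=-Q. $$
Thus $P=0$ and $Q$ is purely imaginary. Taking real parts in \eqref{eq:PQ}, we conclude that $R=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
It remains to check, as in \cite[\S3]{YZ}, that $g$ is balanced. By \eqref{eq:eta},
$$ \sum_i\eta_{i,\bar i}=\sum_{i,r}R_{i\bar ir\bar r}-\sum_{i,r}R_{r\bar ii\bar r}. $$
By \eqref{eq:skew}, each sum on the right changes sign when $i$ and $r$ are exchanged, and so is zero. Then \eqref{eq:stokes} gives $\eta=0$, and Proposition \ref{prop:local} applies.
\end{proof}

\begin{remark}
The balanced hypothesis cannot be dropped from Proposition \ref{prop:local}. On the domain $\{|z_2|<1\}$ in $\mathbb C^n$, $n\geq2$, take the diagonal metric with
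$$ g_{1\bar1}=(1-|z_2|^2)^2,\qquad g_{2\bar2}=(1+|z_1|^2)^2,\qquad g_{k\bar k}=1\quad(k\geq3). $$
In the coordinate frame, $R_{i\bar jk\bar\ell}=-\delta_{k\ell}\,g_{k\bar k}\,\partial_i\partial_{\bar j}\log g_{k\bar k}$. The only non-zero components are $R_{2\bar21\bar1}=2$ and $R_{1\bar12\bar2}=-2$. Since \eqref{eq:skew} may be checked in any frame, $B=0$ although $R\neq0$. Non-compact, non-flat examples with $H=0$ were given earlier by Chen, Chen and Nie \cite{CCN}.
\end{remark}

\end{document}
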